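# Polynomial corners at density $q^{-1/6}$ and the sharp smoothing exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P,Q$ be polynomials of bounded degree over a finite field $\mathbb F_q$ of large characteristic, with $1,P,Q$ linearly independent. We prove that every $A\subset\mathbb F_q^2$ with $|A|\ge Cq^{2-1/6}$ contains a corner $(x,y),(x+P(t),y),(x,y+Q(t))$. The best previous exponent was $1/14$. We also raise the exponent in the Han–Lacey–Yang smoothing inequality from $1/8$ to $1/4$, and show that $1/4$ is optimal over general finite fields. The results extend to rational functions and to functions on algebraic curves. The main tool is a finite field analogue of Hörmander's $L^2$ estimate for oscillatory integral operators.

## 1. Introduction

### 1.1. Previous results

Let $P,Q\in\mathbb F_p[t]$ be linearly independent, with $P(0)=Q(0)=0$. Han, Lacey and Yang [HLY] proved that every subset of $\mathbb F_p^2$ of density at least $Cp^{-1/16}$ contains a nontrivial corner
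$$(x,y),\qquad (x+P(t),y),\qquad (x,y+Q(t)),$$
provided that $P,Q$ have distinct degrees or are both quadratic. They deduced this from an $L^4\times L^4\to L^2$ smoothing inequality with gain $p^{-1/8}$.

Kuca [Ku] obtained a power saving without the degree restriction. Lim [Li] treated rational functions, at density $p^{-1/122880}$. To our knowledge, the best previous bound is that of Li, Shen, Truong and Wu [LSTW]: density $Cp^{-1/14}$ suffices for all linearly independent polynomials. Their smoothing gain is still $p^{-1/8}$.

A theorem on corners implies one on progressions $x,\ x+P(t),\ x+Q(t)$ at the same density. For progressions, following Bourgain–Chang [BC] and Peluse [Pe], Dong, Li and Sawin [DLS] reached density $p^{-1/12}$ for general polynomials. For the particular pair $(t,t^2)$, Kavrut and Wu [KW] reached $p^{-1/8}$, and Lewko [Le] reached $q^{-1/6}$.

### 1.2. New results

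Throughout, $\mathbb F_q$ has characteristic $p$, and $\psi$ is a nontrivial additive character of $\mathbb F_q$.

An **admissible triple of degree at most $d$** consists of an absolutely irreducible plane curve $X\subset\mathbb A^2$ over $\mathbb F_q$ of degree at most $d$, and polynomials $P,Q\in\mathbb F_q[T_1,T_2]$ of degree at most $d$ such that $1,P,Q$ are linearly independent in the coordinate ring of $X$. This covers three cases.

* **Polynomials.** Take $X=\{T_2=0\}$, so that $X(\mathbb F_q)=\mathbb F_q$. This is the setting of [HLY] and [LSTW].
* **Rational functions** with common denominator $G$. Take $X=\{T_2G(T_1)=1\}$.
* **Curves.** Take any absolutely irreducible plane curve other than a line, with $P,Q$ the two coordinates.

In Theorems 1–3 and Corollary 4, $(X,P,Q)$ is admissible of degree at most $d$, we assume $p\ge p_0(d)$, and $C$ depends only on $d$.

**Theorem 1.** Let $A\subset\mathbb F_q^2$ have density $\delta=|A|/q^2\ge Cq^{-1/6}$. Then there are at least $\frac12\delta^3q^3$ triples $(x,y,t)\in\mathbb F_q^2\times X(\mathbb F_q)$ for which
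$$(x,y),\qquad (x+P(t),y),\qquad (x,y+Q(t))$$
are three distinct points of $A$.

When $q=p$, the condition $p\ge p_0(d)$ can be absorbed into $C$.

Write $\mathbb E$ for an average. For $f,g:\mathbb F_q^2\to\mathbb C$, put
$$\mathcal A(f,g)(x,y)=\frac1q\sum_{t\in X(\mathbb F_q)}f(x+P(t),y)\,g(x,y+Q(t)).$$
We use the norms $\|f\|_r=(\mathbb E|f|^r)^{1/r}$ and
$$\|f\|_{\rm row}=\Big(\mathbb E_y\big(\mathbb E_x|f|^2\big)^2\Big)^{1/4},\qquad \|g\|_{\rm col}=\Big(\mathbb E_x\big(\mathbb E_y|g|^2\big)^2\Big)^{1/4}.$$
The last two lie between the $L^2$ and $L^4$ norms.

**Theorem 2.** For all $f,g$,
$$\|\mathcal A(f,g)-\mathbb E_xf\cdot\mathbb E_yg\|_2\le Cq^{-1/4}\|f\|_{\rm row}\|g\|_{\rm col}\le Cq^{-1/4}\|f\|_4\|g\|_4 .$$

For $A_0,A_1,A_2\subset\mathbb F_q^2$, define
$$N=\#\{(x,y,t):(x,y)\in A_0,\ (x+P(t),y)\in A_1,\ (x,y+Q(t))\in A_2\},$$
$$W=\#\{(x,y,x',y'):(x,y)\in A_0,\ (x',y)\in A_1,\ (x,y')\in A_2\}.$$

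**Theorem 3.** We have $|N-W/q|\le Cq^{3/4}W^{1/2}$. In particular, $N>0$ whenever $W>C^2q^{7/2}$.

**Corollary 4.** For $B\subset\mathbb F_q$, the number of pairs $(x,t)$ with $x,\ x+P(t),\ x+Q(t)\in B$ is
$$|B|^3/q+O_d(q^{1/4}|B|^{3/2}).$$
If $|B|\ge Cq^{5/6}$, then $B$ contains such a progression with three distinct terms.

This improves the exponent $11/12$ of [DLS] and extends Lewko's exponent $5/6$ from $(t,t^2)$ to all admissible triples.

**Theorem 5 (sharpness).** Let $q$ be an odd square.

**(a)** For $(P,Q)=(t,t^2)$ there are $f,g$ bounded by $1$ such that $|\mathcal A(f,g)-\mathbb E_xf\cdot\mathbb E_yg|=q^{-1/4}$ at every point with $x\neq0$. There are also sets $A_0,A_1,A_2$ with $|N-W/q|\gg q^{11/4}\ge q^{3/4}W^{1/2}$.

**(b)** For a suitable $\nu\in\mathbb F_q^\times$ and $(P,Q)=(\nu t^2,\nu^{-1}t^{-2})$, there are sets with $W\gg q^{7/2}$ and $N=0$.

**(c)** If $q$ is a fourth power, there is a single set of density at least $\frac13q^{-1/4}$ with no corner for the pair in (b).

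Thus, in the stated generality, Theorem 2 and both assertions of Theorem 3 are optimal up to constants. The best possible exponent in Theorem 1 lies in $[1/6,1/4]$. We do not determine it, and we make no claim of optimality for prime fields.

### 1.3. The main tool

An affine variety with a list of regular functions has **complexity at most $D$** if it is cut out in $\mathbb A^n$, with $n\le D$, by at most $D$ polynomials of degree at most $D$, and the functions are given by polynomials of degree at most $D$. Varieties may be reducible. For a matrix $M$, let $\|M\|$ be its operator norm on $\ell^2$ with counting measure.

**Theorem 6.** Let $(S;u,v,\phi)$ have complexity at most $D$ over $\mathbb F_q$, where $p\ge p_1(D)$. Suppose that $(u,v):S\to\mathbb A^2$ is étale, and let $\partial_u,\partial_v$ be the vector fields dual to $du,dv$. Suppose that $\partial_u\partial_v\phi$ has no zero on $S(\overline{\mathbb F}_q)$. Then the $q\times q$ matrix
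$$M(\alpha,\beta)=\sum_{\substack{z\in S(\mathbb F_q)\\ u(z)=\alpha,\ v(z)=\beta}}\psi(\phi(z))$$
satisfies $\|M\|\ll_D q^{1/2}$.

The hypothesis on $\phi$ is the mixed Hessian condition of Hörmander [Hö]. A single $TT^*$ step, as used in [DLS], [HLY] and [LSTW], corresponds to the bound $q^{3/4}$.

In the one-dimensional problem for $(t,t^2)$, Kavrut–Wu [KW, §3.1] and Lewko [Le, §2] suggested iterating $TT^*$. This requires square-root cancellation in exponential sums with more and more variables, which was not available. Lewko instead used a multiplicative convolution structure special to that pair.

We prove the required cancellation for every number of iterations, by an induction on sheaves on the affine line. It is similar in spirit to the stability of perverse sheaves under convolution in [Ka2]. The constants grow only exponentially with the number of iterations. We can therefore let that number tend to infinity with $q$ fixed, and no factor $q^\varepsilon$ is lost.

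## 2. Cohomological preliminaries

Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Sheaves are constructible $\overline{\mathbb Q}_\ell$-sheaves, and cohomology is taken over $\overline{\mathbb F}_q$. For a regular function $\phi$, let $\mathcal L(\phi)$ be the pullback by $\phi$ of the Artin–Schreier sheaf with trace function $\psi$. We use base change, the projection formula and the Künneth formula for $Rf_!$ (see [SGA]), together with two standard facts.

**Fact A.** There is a constant $\kappa(D)$ with the following property. Let $V\subset\mathbb A^n_{\mathbb F_q}$ be defined by $m$ equations of degree at most $D$, and let $\phi$ be a polynomial of degree at most $D$. If $H^j_c(V,\mathcal L(\phi))=0$ for all $j>w$, then
$$\Big|\sum_{z\in V(\mathbb F_q)}\psi(\phi(z))\Big|\le\kappa(D)^{n+m}q^{w/2}.$$

Indeed, by Grothendieck's trace formula, the sum is the alternating sum of the traces of Frobenius on the groups $H^j_c$. By Deligne [De, Théorème 3.3.1], the eigenvalues on $H^j_c$ have modulus at most $q^{j/2}$. By Katz [Ka1, Theorem 12], $\sum_j\dim H^j_c\le\kappa(D)^{n+m}$. None of these results requires $V$ to be smooth.

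**Fact B** (see [SGA, Sommes trig.]). On a variety of dimension at most one, $H^j_c$ vanishes for $j>2$, and $H^2_c$ is unchanged by deleting finitely many points. On a smooth irreducible curve, $H^2_c$ of a sheaf is, up to a Tate twist, the space of coinvariants of its geometric generic stalk.

In particular, let $\mathsf G$ be the absolute Galois group of the function field of $\mathbb A^1_{\overline{\mathbb F}_q}$, and let $\bar\eta$ be the geometric generic point. For sheaves $\mathcal F,\mathcal G$ on this line,
$$H^2_c(\mathbb A^1,\mathcal F\otimes\mathcal G)\ne0\iff \operatorname{Hom}_{\mathsf G}(\mathcal F_{\bar\eta},\mathcal G_{\bar\eta}^\vee)\neq0. \tag{1}$$

We also need the following form of the Weil bound.

**Lemma 7.** Let $(Y;\phi)$ have complexity at most $D$ over $\overline{\mathbb F}_q$, with $\dim Y\le1$ and $p>D^{D+1}$. Suppose that $\phi$ is nonconstant on each one-dimensional irreducible component of $Y$. Then $H^2_c(Y,\mathcal L(\phi))=0$. If the data are defined over $\mathbb F_q$, then $\sum_{z\in Y(\mathbb F_q)}\psi(\phi(z))=O_D(q^{1/2})$.

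*Proof.* By Bézout's inequality, each one-dimensional component has degree at most $D^D$. On its smooth projective model, $\phi$ therefore has a pole of order between $1$ and $D^{D+1}$. This order is prime to $p$, so $\mathcal L(\phi)$ is ramified there. A nontrivial representation of rank one has no nonzero coinvariants. Now apply Facts B and A. ∎

## 3. Proof of Theorem 6

In the next two lemmas we work over $\overline{\mathbb F}_q$. The fields $\partial_u,\partial_v$ commute, so the hypotheses of Theorem 6 are preserved by exchanging $u$ and $v$. They are also preserved by replacing $\phi$ with $-\phi$.

Write $S_\alpha=u^{-1}(\alpha)$. This is a smooth curve, possibly empty, and $v:S_\alpha\to\mathbb A^1$ is étale.

**Lemma 8.** For every sheaf $\mathcal G$ on $\mathbb A^1$,
$$H^2_c(S_\alpha,\mathcal L(\phi)\otimes v^*\mathcal G)=0$$
for all but finitely many $\alpha\in\overline{\mathbb F}_q$. The lower bound required on $p$ depends only on $D$, and not on $\mathcal G$.

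*Proof.* Put $\mathcal F^\pm_\alpha=(v|_{S_\alpha})_!\,\mathcal L(\pm\phi)$. There are no higher direct images, because $v|_{S_\alpha}$ has finite fibres. Let $\rho_\alpha$ be the generic stalk of $\mathcal F^+_\alpha$. It is a direct sum of representations of $\mathsf G$ induced from finite-order characters of open subgroups. Hence it has finite image and is semisimple. Its dual is the generic stalk of $\mathcal F^-_\alpha$.

Suppose that the conclusion fails for infinitely many $\alpha$. By the projection formula and (1), each corresponding $\rho_\alpha$ shares an irreducible constituent with $\mathcal G_{\bar\eta}^\vee$. The latter has only finitely many constituents. So there is an infinite set $I$ such that all the $\rho_\alpha$ with $\alpha\in I$ have a common irreducible constituent.

Fix $\alpha_0\in I$. For $\alpha\in I$, consider
$$Y_\alpha=\{(z,z')\in S_\alpha\times S_{\alpha_0}:v(z)=v(z')\},$$
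which is étale over the $v$-line. By semisimplicity, $\operatorname{Hom}_{\mathsf G}(\rho_\alpha,\rho_{\alpha_0})\ne0$. The Künneth formula and (1) give
$$H^2_c\big(Y_\alpha,\mathcal L(\phi(z)-\phi(z'))\big)=H^2_c(\mathbb A^1,\mathcal F^+_\alpha\otimes\mathcal F^-_{\alpha_0})\neq0 .$$
The curve and phase on the left have complexity at most $2D+3$. By Lemma 7, $\phi(z)-\phi(z')$ is constant on some component $Y'_\alpha$ of $Y_\alpha$.

Both $u(z)$ and $u(z')$ are constant on $Y_\alpha'$. Taking differentials there gives
$$\big(\partial_v\phi(z)-\partial_v\phi(z')\big)\,dv=0 .$$
The form $dv$ vanishes nowhere on $Y'_\alpha$. Hence the map
$$\mu=(v,\partial_v\phi):S\to\mathbb A^2$$
satisfies $\mu(z)=\mu(z')$ on $Y'_\alpha$. The projection $Y'_\alpha\to S_\alpha$ is étale, so it has infinite image. Thus, for each $\alpha\in I$, the curve $S_\alpha$ has infinitely many points in the closed set
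$$E=\mu^{-1}\big(\overline{\mu(S_{\alpha_0})}\big).$$

Since $\partial_u\partial_v\phi$ vanishes nowhere, $\mu$ is étale, and so $\dim E\le1$. For each $\alpha\in I$, the function $u$ must then be identically $\alpha$ on some irreducible component of $E$. But $E$ has finitely many components and $I$ is infinite, a contradiction. ∎

We now define the varieties that compute the powers of $M^*M$. For $n\ge1$, put
$$(i_n,o_n,\epsilon_n)=\begin{cases}(v,u,+1)&n\text{ odd},\\ (u,v,-1)&n\text{ even}.\end{cases}$$
Fix $\xi\in\mathbb F_q$ and let
$$V_n=\{(z_1,\dots,z_n)\in S^n:\ i_1(z_1)=\xi,\ \ i_j(z_j)=o_{j-1}(z_{j-1})\text{ for }2\le j\le n\}.$$
On $V_n$, define $e_n=o_n(z_n)$ and $\phi_n=\sum_{j\le n}\epsilon_j\phi(z_j)$. Set
$$\mathcal C_n=Re_{n!}\,\mathcal L(\phi_n),$$
a bounded constructible complex on $\mathbb A^1$. Let $\mathcal C_0$ be the rank-one skyscraper sheaf at $\xi$, in degree $0$.

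**Lemma 9.** For every $n\ge0$, the cohomology sheaf $\mathcal H^j(\mathcal C_n)$ vanishes for $j>n$, and $\mathcal H^n(\mathcal C_n)$ has finite support.

*Proof.* The case $n=0$ is clear. Let $n\ge1$ and assume the statement for $n-1$. With $V_0=\{\xi\}$, we have $V_n=V_{n-1}\times_{\mathbb A^1}S$. Base change and the projection formula give
$$\mathcal C_n=Ro_{n!}\big(\mathcal L(\epsilon_n\phi)\otimes i_n^*\mathcal C_{n-1}\big).$$
For each $\alpha\in\overline{\mathbb F}_q$ there is therefore a spectral sequence
$$E_2^{a,b}=H^a_c\big(o_n^{-1}(\alpha),\ \mathcal L(\epsilon_n\phi)\otimes i_n^*\mathcal H^b(\mathcal C_{n-1})\big)\ \Longrightarrow\ \mathcal H^{a+b}(\mathcal C_n)_\alpha .$$
A nonzero term has $a\le2$, because the fibre is a curve. It has $b\le n-1$ by induction.

If $b=n-1$, then $\mathcal H^b(\mathcal C_{n-1})$ has finite support. Since $(u,v)$ has finite fibres, the coefficient sheaf on $o_n^{-1}(\alpha)$ also has finite support. Only $a=0$ contributes, in total degree $n-1$.

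If $b\le n-2$, then $a+b\le n$, with equality only for $(a,b)=(2,n-2)$. Apply Lemma 8 with $\mathcal G=\mathcal H^{n-2}(\mathcal C_{n-1})$, replacing $(u,v,\phi)$ by $(v,u,-\phi)$ when $n$ is even. It shows that $E_2^{2,n-2}=0$ for all but finitely many $\alpha$. This proves both assertions for $n$. ∎

*Proof of Theorem 6.* Let $k\ge1$, and let $V=e_{2k}^{-1}(\xi)\subset V_{2k}$. Expanding the matrix product gives
$$(M^*M)^k(\xi,\xi)=\sum_{z\in V(\mathbb F_q)}\psi(\phi_{2k}(z)).$$
By Lemma 9,
$$H^j_c(V,\mathcal L(\phi_{2k}))=\mathcal H^j(\mathcal C_{2k})_\xi=0\qquad(j>2k).$$

The variety $V$ is defined in at most $2kD$ variables by at most $2kD+2k+1$ equations. These equations and the phase $\phi_{2k}$ have degree at most $D$. By Fact A, there is $C_1=C_1(D)$ such that
$$(M^*M)^k(\xi,\xi)\le C_1^kq^k$$
for all $k$ and $\xi$. Summing over $\xi$, we get
$$\|M\|^{2k}\le\operatorname{tr}\big((M^*M)^k\big)\le C_1^kq^{k+1}.$$
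The condition on $p$ does not depend on $k$. Taking $2k$-th roots and letting $k\to\infty$ gives $\|M\|\le(C_1q)^{1/2}$. ∎

## 4. The phase attached to a corner

Let $(X,P,Q)$ be admissible of degree at most $d$, with $p$ large in terms of $d$. The functions $1,P,Q$ remain linearly independent over $\overline{\mathbb F}_q$.

Fix $h=(h_1,h_2)\in\mathbb F_q^2\setminus\{0\}$. On the geometrically irreducible surface $X\times X$, with points $(t,s)$, define
$$u=P(t)-P(s),\qquad v=Q(t)-Q(s),\qquad \phi=h_1P(s)+h_2Q(s).$$

**Proposition 10.** Uniformly in $h\neq0$, the matrix
$$M_h(\alpha,\beta)=\sum_{\substack{t,s\in X(\mathbb F_q)\\ u=\alpha,\ v=\beta}}\psi(\phi)$$
satisfies $\|M_h\|\ll_dq^{1/2}$.

We first show that the hypotheses of Theorem 6 hold away from a curve.

Let $\Xi=0$ be the irreducible equation of $X$. The derivation
$$\partial=\Xi_{T_2}\partial_{T_1}-\Xi_{T_1}\partial_{T_2}$$
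induces a nonzero derivation $f\mapsto f'$ of $\overline{\mathbb F}_q(X)$. In the polynomial case it is the usual derivative. Its kernel consists of the $p$-th powers, and a nonconstant $p$-th power has degree at least $p$ as a map to $\mathbb P^1$. For $p$ large in terms of $d$, Bézout's theorem therefore gives:

> $(\ast)$ If $f$ is a ratio of polynomials of degree $O_d(1)$ and $f'=0$ on $X$, then $f$ is constant on $X$.

In particular $P',Q'\neq0$. Put $m=Q'/P'$. If $m'=0$, then $m$ is a constant $c$ by $(\ast)$. Then $Q-cP$ is constant by $(\ast)$ again, contrary to admissibility. So $m'\ne0$.

Let $\partial_t,\partial_s$ denote $\partial$ acting on the two factors. The Jacobian of $(u,v)$ with respect to these derivations is
$$J=P'(s)Q'(t)-P'(t)Q'(s)=P'(t)P'(s)\big(m(t)-m(s)\big).$$
This is a polynomial of degree $O_d(1)$ that is not identically zero on $X\times X$. Where $J\neq0$, both $t$ and $s$ are smooth points of $X$, since $\partial$ vanishes at singular points. There $(u,v)$ is étale, and
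$$\partial_u=-\frac{Q'(s)\partial_t+Q'(t)\partial_s}{J},\qquad \partial_v=\frac{P'(s)\partial_t+P'(t)\partial_s}{J}. \tag{2}$$
Thus $\partial_u\partial_v\phi=H/J^3$ for a polynomial $H$ over $\mathbb F_q$ of degree $O_d(1)$.

**Lemma 11.** For every $h\ne0$, the function $\partial_u\partial_v\phi$ is not identically zero on $X\times X$.

*Proof.* Suppose that it is. Since $\partial_uv=0$, the derivation $\partial_u$ annihilates
$$\Theta:=v\,\partial_v\phi=\big(h_1+h_2m(s)\big)\frac{Q(t)-Q(s)}{m(t)-m(s)}.$$
As $m'\neq0$, the function $m(t)-m(s)$ is a local equation for the diagonal at its generic point. So $\Theta$ is regular there, and its restriction to the diagonal is
$$\theta=(h_1+h_2m)\,Q'/m'.$$
This is nonzero, since $m$ is nonconstant and $h\neq0$.

By (2), we have $Q'(s)\partial_t\Theta+Q'(t)\partial_s\Theta=0$. Restricting to the diagonal and using the chain rule gives $Q'\theta'=0$. By $(\ast)$, $\theta$ is a nonzero constant $c$. In terms of differentials on $X$, this says
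$$(h_1+h_2m)\,dQ=c\,dm.$$
Since $dQ=m\,dP$, we obtain
$$dQ=\frac c{h_2}\,\frac{d(h_1+h_2m)}{h_1+h_2m}\quad\text{if }h_2\ne0,\qquad\quad dP=\frac c{h_1}\,\frac{dm}m\quad\text{if }h_2=0 .$$

On the smooth projective model of $X$, a logarithmic differential has at most simple poles. But each of $P,Q$ is nonconstant, so it has a pole of order between $1$ and $d^2<p$. Hence each of $dP,dQ$ has a pole of order at least $2$. This is a contradiction. ∎

**Lemma 12.** Every fibre of $(u,v):X\times X\to\mathbb A^2$ over a point $\omega\ne0$ has at most $d^8$ geometric points.

*Proof.* Let $\gamma=(P,Q):X\to\mathbb A^2$. By Bézout's theorem, its fibres have at most $d^2$ points, and the closure $\Gamma$ of its image is an irreducible curve of degree at most $d^2$. By admissibility, $\Gamma$ is not a line.

If $\Gamma=\Gamma+\omega$, then for any $z\in\Gamma$ the $p>d^2$ collinear points $z+j\omega$, $j\in\mathbb F_p$, lie on $\Gamma$. This is impossible. So $|\Gamma\cap(\Gamma+\omega)|\le d^4$.

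If $\gamma(t)-\gamma(s)=\omega$, then $\gamma(t)$ lies in this intersection and determines $\gamma(s)$. This leaves at most $d^4\cdot d^2\cdot d^2$ pairs $(t,s)$. ∎

*Proof of Proposition 10.* Let $Z=\{JH=0\}\subset X\times X$, and let $S$ be its complement. Split $M_h=M_S+M_Z$ accordingly.

We may present $S$ as
$$\{(t,s,w)\in\mathbb A^5:\ \Xi(t)=\Xi(s)=0,\ wJH=1\}.$$
So $(S;u,v,\phi)$ has complexity $O_d(1)$, uniformly in $h$, and it satisfies the hypotheses of Theorem 6. Hence $\|M_S\|\ll_dq^{1/2}$.

By Lemma 11, $\dim Z\le1$. Fact A with zero phase gives $|Z(\mathbb F_q)|\ll_dq$. By Lemma 12,
$$\sum_{(\alpha,\beta)\ne(0,0)}|M_Z(\alpha,\beta)|^2\le d^8|Z(\mathbb F_q)|\ll_dq .$$

The remaining entry $M_Z(0,0)$ is an exponential sum over $Y=Z\cap\{u=v=0\}$. The projection $(t,s)\mapsto s$ has finite fibres on $Y$, so every one-dimensional geometric component of $Y$ dominates $X$. Since $h_1P+h_2Q$ is nonconstant on $X$, the phase $\phi$ is nonconstant on each such component. Lemma 7 gives $|M_Z(0,0)|\ll_dq^{1/2}$.

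Thus the Hilbert–Schmidt norm of $M_Z$ is $O_d(q^{1/2})$, and so is its operator norm. ∎

## 5. Proof of Theorem 2

The reduction to the matrices $T_h$ below follows [HLY], which builds on [BC] and [DLS]. The idea of keeping the row and column norms, instead of passing to $L^4$, is from [LSTW].

Put
$$K(a,b)=\frac1q\sum_{t\in X(\mathbb F_q)}\psi(aP(t)+bQ(t)),\qquad K_0=K-\mathbf 1_{\{(0,0)\}}.$$
Lemma 7 and Weil's estimate $|X(\mathbb F_q)|=q+O_d(q^{1/2})$ give
$$|K_0(a,b)|\ll_dq^{-1/2}\qquad\text{for all }(a,b)\in\mathbb F_q^2. \tag{3}$$
For $h\in\mathbb F_q^2$, define the matrix
$$T_h(a,b)=K_0(a,b)\,\overline{K_0(a-h_1,b-h_2)}.$$
We claim that
$$\|T_h\|\ll_dq^{-1/2}\qquad(h\neq0). \tag{4}$$

Replacing $K_0$ by $K$ changes only the entries at $(0,0)$ and $h$, each by $O_d(q^{-1/2})$. The resulting matrix is
$$K(a,b)\,\overline{K(a-h_1,b-h_2)}=q^{-2}\sum_{\alpha,\beta}\psi(a\alpha)\,M_h(\alpha,\beta)\,\psi(\beta b).$$
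The matrix $(q^{-1/2}\psi(a\alpha))_{a,\alpha}$ is unitary, so this has norm $q^{-1}\|M_h\|$. Proposition 10 now gives (4).

Take the partial Fourier expansions
$$f(x,y)=\sum_af_a(y)\psi(ax),\qquad g(x,y)=\sum_bg_b(x)\psi(by).$$
Here $f_0=\mathbb E_xf$ and $g_0=\mathbb E_yg$. The error $\mathcal E=\mathcal A(f,g)-\mathbb E_xf\cdot\mathbb E_yg$ is therefore
$$\mathcal E(x,y)=\sum_{a,b}K_0(a,b)f_a(y)g_b(x)\psi(ax+by).$$
Expand $|\mathcal E|^2$, writing the second pair of frequencies as $(a,b)-h$. This gives
$$\|\mathcal E\|_2^2=\sum_{h}\sum_{a,b}T_h(a,b)F_h(a)G_h(b), \tag{5}$$
where
$$F_h(a)=\mathbb E_y\,f_a(y)\overline{f_{a-h_1}(y)}\,\psi(h_2y),\qquad G_h(b)=\mathbb E_x\,g_b(x)\overline{g_{b-h_2}(x)}\,\psi(h_1x).$$

Parseval's identity, first in $h_2$ and then in $a$, gives
$$\sum_h\|F_h\|_{\ell^2}^2=\mathbb E_y\sum_{a,h_1}|f_a(y)|^2|f_{a-h_1}(y)|^2=\|f\|_{\rm row}^4 .$$
In the same way, $\sum_h\|G_h\|^2_{\ell^2}=\|g\|_{\rm col}^4$. By (4) and Cauchy–Schwarz, the terms with $h\ne0$ in (5) contribute
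$$O_d\big(q^{-1/2}\|f\|_{\rm row}^2\|g\|_{\rm col}^2\big).$$

The functions $F_0,G_0$ are nonnegative, with sums $\|f\|_2^2$ and $\|g\|_2^2$. By (3), the term $h=0$ contributes $O_d(q^{-1}\|f\|_2^2\|g\|_2^2)$, which is smaller. Taking square roots proves Theorem 2. ∎

## 6. Counting corners

*Proof of Theorem 3.* Let $r(y)=\mathbb E_x\mathbf 1_{A_1}(x,y)$ and $c(x)=\mathbb E_y\mathbf 1_{A_2}(x,y)$. Define
$$f=\frac{\mathbf 1_{A_1}}{\sqrt{r(y)}},\qquad g=\frac{\mathbf 1_{A_2}}{\sqrt{c(x)}},\qquad w=\mathbf 1_{A_0}\sqrt{r(y)c(x)},$$
with the convention $0/0=0$. Then $\|f\|_{\rm row}\le1$ and $\|g\|_{\rm col}\le1$.

The weights cancel on every corner, so
$$\mathbb E\big[w\,\mathcal A(f,g)\big]=N/q^3.$$
Since $\mathbb E_xf=\sqrt r$ and $\mathbb E_yg=\sqrt c$, we also have
$$\mathbb E\big[w\cdot\mathbb E_xf\cdot\mathbb E_yg\big]=\|w\|_2^2=\mathbb E\big[\mathbf 1_{A_0}rc\big]=W/q^4 .$$
Cauchy–Schwarz and Theorem 2 give
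$$\Big|\frac N{q^3}-\frac W{q^4}\Big|\le Cq^{-1/4}\Big(\frac W{q^4}\Big)^{1/2}.$$
Multiplying by $q^3$ finishes the proof. ∎

*Proof of Theorem 1.* Take $A_0=A_1=A_2=A$, and let $C_2$ be the constant in Theorem 3. The standard bound $W\ge\delta^3q^4$ follows from Hölder's inequality:
$$\delta^3\le\mathbb E[\mathbf 1_Arc]\cdot\mathbb E[\mathbf 1_A/r]\cdot\mathbb E[\mathbf 1_A/c]\le W/q^4.$$
If $\delta\ge Cq^{-1/6}$ with $C$ large, then
$$C_2q^{7/4}W^{-1/2}\le C_2q^{-1/4}\delta^{-3/2}\le\tfrac14.$$
Theorem 3 therefore gives $N\ge\frac34W/q\ge\frac34\delta^3q^3$.

At most $2d^2$ values of $t$ satisfy $P(t)Q(t)=0$. They contribute at most $2d^2\delta q^2\le\frac14\delta^3q^3$ triples. Every remaining triple gives three distinct points. ∎

*Proof of Corollary 4.* Apply Theorem 3 with all three sets equal to $\{(x,y):x+y\in B\}$. Then $W=q|B|^3$, and $N$ is $q$ times the number of progressions. This gives the asymptotic formula.

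A progression with a repeated term has $P(t)Q(t)(P(t)-Q(t))=0$, so there are at most $3d^2|B|$ of these. When $|B|\ge Cq^{5/6}$, the main term exceeds the sum of this quantity and the error term. ∎

## 7. Proof of Theorem 5

Write $q=q_0^2$. For $x\in\mathbb F_q$, put $\bar x=x^{q_0}$, $\operatorname{Tr}x=x+\bar x$ and $\operatorname{Nm}x=x\bar x$. Each nonzero element of $\mathbb F_{q_0}$ is the norm of exactly $q_0+1$ elements.

**(a)** The construction resembles the example of Rogers, Vargas and Vega [RVV] for the nonelliptic Schrödinger equation. Let $\psi_0$ be a nontrivial additive character of $\mathbb F_{q_0}$, and set
$$f(x,y)=\psi_0(2\operatorname{Nm}x),\qquad g(x,y)=\begin{cases}\psi_0(\operatorname{Tr}(\bar xy/x))&x\ne0,\\ 0&x=0.\end{cases}$$
Then $\mathbb E_yg=0$.

For $x\ne0$, substitute $t=x\tau$ and put $\sigma=\operatorname{Tr}\tau$. Since $\operatorname{Tr}(\tau^2)=\sigma^2-2\operatorname{Nm}\tau$, we have
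$$2\operatorname{Nm}(x+t)+\operatorname{Tr}(\bar xt^2/x)=\operatorname{Nm}(x)\,(2+2\sigma+\sigma^2).$$
As $t$ ranges over $\mathbb F_q$, the element $\sigma$ is uniformly distributed on $\mathbb F_{q_0}$. So $|\mathcal A(f,g)(x,y)|$ is the modulus of a normalized quadratic Gauss sum over $\mathbb F_{q_0}$. It equals $q_0^{-1/2}=q^{-1/4}$.

For the second assertion, choose $w$ bounded by $1$ with
$$\mathbb E\big[w\,(\mathcal A(f,g)-\mathbb E_xf\cdot\mathbb E_yg)\big]=(1-q^{-1})q^{-1/4}.$$
The left side is trilinear in $(w,f,g)$. Each of these functions has the form $\sum_{j=0}^3i^jb_j$ with $0\le b_j\le1$, and each $b_j$ is a convex combination of indicator functions. Hence some three sets satisfy
$$|N/q^3-W/q^4|\ge\tfrac1{64}(1-q^{-1})q^{-1/4}.$$
Since $W\le q^4$, this proves (a).

**(b)** Choose $\nu$ so that $-\operatorname{Nm}\nu$ is a nonsquare in $\mathbb F_{q_0}$. The pair $(\nu t^2,\nu^{-1}t^{-2})$ is admissible of degree $2$ on $X=\{T_1T_2=1\}$.

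Let $\lambda(x,y)=\operatorname{Nm}(x-\bar y)$, and let $\lambda_0,\lambda_1,\lambda_2$ be its values at the three points of a corner. Put $z=x-\bar y$ and $a=\nu t^2$. Then
$$\lambda_1=\operatorname{Nm}(z+a)=\lambda_0+\operatorname{Tr}(z\bar a)+\operatorname{Nm}a,$$
$$\lambda_2=\operatorname{Nm}(z-1/\bar a)=\lambda_0+\frac{1-\operatorname{Tr}(z\bar a)}{\operatorname{Nm}a}.$$
Eliminating the trace gives
$$\lambda_1-\lambda_0-1=-\operatorname{Nm}(\nu)\,\operatorname{Nm}(t)^2\,(\lambda_2-\lambda_0-1). \tag{6}$$
So $\lambda_1-\lambda_0-1$ and $\lambda_2-\lambda_0-1$ are never both nonzero squares in $\mathbb F_{q_0}$.

Take $A_0=\{\lambda=-1\}$, and let $A_1=A_2$ be the set where $\lambda$ is a nonzero square in $\mathbb F_{q_0}$. Then $N=0$ by (6). We have $|A_0|=q(q_0+1)$, and every row and column of $A_1$ has $(q-1)/2$ points. Thus
$$W=\tfrac14q(q_0+1)(q-1)^2\gg q^{7/2}.$$

**(c)** Let $q_0=q_1^2$. Choose representatives $b$ for the additive cosets of $\mathbb F_p$ in $\mathbb F_{q_1}$, with $0$ representing $\mathbb F_p$. Let $B$ be the union of the sets $b+\{1,3,\dots,p-2\}$. Then $0\notin B$, $B\cap(B+1)=\varnothing$, and $|B|\ge q_1/3$.

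Put $A=\lambda^{-1}(B)$. Then $|A|=q(q_0+1)|B|\ge q^{7/4}/3$. If $A$ contained a corner, then $\lambda_1-\lambda_0-1$ and $\lambda_2-\lambda_0-1$ would both lie in $\mathbb F_{q_1}^\times$. Every element of $\mathbb F_{q_1}^\times$ is a square in $\mathbb F_{q_0}$, so this contradicts (6). ∎
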